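\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,parskip}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hM}{\widehat M}
\newcommand{\hH}{\widehat H}
\newcommand{\bm}{\overline m}
\newcommand{\scN}{\mathscr N}
\newcommand{\scD}{\mathscr D}
\newcommand{\scL}{\mathscr L}

\title{Critical exponents for soft Boolean models\\ with infinite-variance degrees}
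\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The soft Boolean model is a random graph on a Poisson process in $\R^d$ whose degrees have tail exponent $1/\gamma$ and whose connection probabilities decay with exponent $d\delta$. For $1/2<\gamma<\delta/(\delta+1)$ its percolation threshold is positive, although the expected cluster size is infinite at every intensity. We determine the behaviour at the threshold in an explicit part of this regime. With $D=\delta(1-\gamma)$, the largest critical cluster in a ball of volume $V$ has of order $V^D$ points, and a typical critical cluster has at least $n$ points with probability of order $n^{1-1/D}$. We also find the one-arm exponent and the crossover of both tails to their subcritical exponents, which we show to hold at all subcritical intensities. The results cover the whole regime if $\delta\le 1+1/d$. In dimension one they cover, up to boundary cases, all parameters with infinite-variance degrees and a non-trivial threshold. The proof is a non-perturbative renormalisation in the vertex weights.

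\smallskip
\noindent\textbf{AMS-MSC 2020}: 60K35, 05C80, 82B43
\end{abstract}

\section{Introduction}

Spatial scale-free networks are commonly modelled by giving heavy-tailed weights to the points of a Poisson process and joining pairs with a probability that decays polynomially in their distance. Geometry matters most when the degrees have infinite variance. In the usual non-spatial models such degrees produce a giant component at every edge intensity, and critical behaviour is only seen at intensities that vanish with the system size~\cite{DHL,MS}. Gracar, L\"uchtrath and M\"orters~\cite{GLM} discovered that in space the critical intensity $\beta_c$ can remain positive. The resulting transition is unusual. The expected cluster size, on which the classical theory is built, is infinite on both sides of it, and the approximating branching process is always supercritical.

We describe this transition for the \emph{soft Boolean model} of~\cite{GGM}. Our starting point is the work of Jahnel, L\"uchtrath and Ortgiese~\cite{JLO}. For small intensities they found the tail exponent of the Euclidean diameter of a typical cluster and, if the degrees have finite variance, that of its number of points. They conjectured that both exponents hold up to $\beta_c$, also for infinite variance. In an explicit infinite-variance regime we determine both tails up to constants, uniformly for intensities up to \emph{and including} $\beta_c$. Below $\beta_c$ this confirms the conjectured exponents. At $\beta_c$ different exponents appear, which satisfy hyperscaling and depend on both parameters of the model. To our knowledge, no critical exponent has been computed before for a spatial random graph with infinite-variance degrees and a positive threshold.

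The closest results on critical exponents concern long-range percolation without weights. For connection probabilities of order $|x|^{-d-\alpha}$ on $\mathbb Z^d$ and $d/3<\alpha<1$, Hutchcroft~\cite{H25} proved that critical clusters have dimension $(d+\alpha)/2$ and volume tail $n^{-(d-\alpha)/(d+\alpha)}$, building on~\cite{H21,H22,BB}. His analysis rests on moments of the cluster size and on inequalities for independent edges. For the random connection model, mean-field exponents are known under the triangle condition~\cite{HHLM}, also with marks whose influence is uniformly bounded~\cite{CD}.

For unbounded weights, previous work has mainly concerned the two phases. The subcritical Boolean model is studied in~\cite{Gou,DCRT,DT}, and sharpness for weighted random connection models is proved under moment assumptions in~\cite{CK,CL}. The annulus-crossing approach of~\cite{JJL} does not apply to our parameters, because large annuli are crossed at every intensity. These parameters belong to the weak decay regime, in which M\"onch~\cite{Moe} studied continuity of the percolation function. Finite supercritical clusters are the subject of~\cite{JKM}.

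Section~\ref{sec:results} contains the model, the results, the strategy of the proof and the questions that we leave open. The proofs are in Section~\ref{sec:proofs}.

\section{Setting and main results}\label{sec:results}

\subsection{Description of the model}

Let $d\ge1$, $\gamma\in(0,1)$, $\delta>1$ and $\beta>0$. The vertices are the points of a unit-intensity Poisson process on $\R^d$. They carry independent radii with $\P(R_x>r)=r^{-d/\gamma}$, and pairs of vertices carry independent weights with $\P(W(x,y)>r)=r^{-d\delta}$, for $r\geq1$. Two vertices are adjacent if
\[
|x-y|\le \beta^{1/d}\,W(x,y)\,(R_x\vee R_y).
\]
The degree distribution has tail exponent $1/\gamma$. Under $\P_o$ a vertex $o$ with an independent radius is added at the origin. We write $\scN_\beta$ for the number of vertices in its component, $o$ included, and $\scD_\beta$ for the supremum of their distances from the origin. The critical intensity is $\beta_c=\sup\{\beta\colon \P_o(\scN_\beta=\infty)=0\}$.

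We assume throughout that
\begin{equation}\label{H}
\frac1\delta<\frac1\gamma-1<\min\Big\{1,\frac1{d(\delta-1)}\Big\},\tag{H}
\end{equation}
and we put
\[
D:=\delta(1-\gamma),\qquad\text{so that}\qquad \tfrac12<\gamma<D<1 .
\]
By~\cite{GLM}, $\beta_c>0$ if $\gamma<\delta/(\delta+1)$, which is the first inequality in~\eqref{H}, and $\beta_c=0$ if $\gamma>\delta/(\delta+1)$. For $d\ge2$ we have $\beta_c<\infty$, since the model contains Gilbert's graph. For $d=1$ and $\gamma>1/2$, the threshold is finite if $D<1$ and infinite if $D>1$~\cite{GLMo}. Hence $0<\beta_c<\infty$ under~\eqref{H}.

If $\delta\le1+1/d$, then~\eqref{H} is just $1/2<\gamma<\delta/(\delta+1)$. If $d=1$, it reads $\max\{1/2,1-1/\delta\}<\gamma<\delta/(\delta+1)$. Up to boundary cases, this is the set of all parameters with infinite variance and $0<\beta_c<\infty$.

\subsection{Results at criticality}

Let $B_V=\{x\in\R^d\colon |x|^d\le V\}$, and let $\scL_\beta(V)$ be the size of the largest component of the subgraph induced by the vertices in $B_V$. We write $\asymp$ if the ratio of the two sides is bounded away from zero and infinity.

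\begin{theorem}[Critical exponents]\label{thm:crit}
Assume~\eqref{H}. Then the following hold with constants that depend only on $d,\gamma,\delta$.
\begin{enumerate}[(i)]
\item For $n\ge1$,
\[
\P_o(\scN_{\beta_c}\ge n)\asymp n^{-(1-D)/D}.
\]
\item For $r\ge1$,
\[
\P_o(\scD_{\beta_c}>r)\asymp r^{-d\frac{\delta-1}{\delta}\,\frac{1-D}{\gamma}}.
\]
\item For $V\ge 1$ and $1\le t\le V^D$,
\[
\P\big(\scL_{\beta_c}(V)\ge tV^D\big)\le Ct^{-1/D}\qquad\text{and}\qquad \P\big(\scL_{\beta_c}(V)< V^D/t\big)\le C{\rm e}^{-ct^{1/D}}.
\]
\end{enumerate}
\end{theorem}

The exponent $D$ has a simple meaning. The strongest vertices in a region of volume $V$ have $R_x^d$ of order $V^\gamma$. Such a \emph{hub} is adjacent to a typical vertex of the region with probability of order $V^{\gamma\delta-\delta}=V^{-D}$. It therefore absorbs all clusters with many more than $V^D$ points and misses most smaller ones. The theorem says that at $\beta_c$ the clusters are at this borderline on every scale. A proportion $V^{D-1}$ of the vertices then lies in clusters with at least $V^D$ points, which is the hyperscaling relation behind~(i).

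\begin{remark}
The exponent in~(i) can be arbitrarily close to $1$, in every dimension. In Bernoulli percolation it cannot exceed the mean-field value $1/2$~\cite{AB}. As $\gamma\downarrow1/2$, the cluster dimension $dD$ tends to $(d+\alpha)/2$ with $\alpha=d(\delta-1)$, the formula of~\cite{H25}.
\end{remark}

\subsection{Results below criticality}

Parts~(i) and~(ii) above are the endpoint of the following result.

\begin{theorem}[Crossover to the subcritical tails]\label{thm:cross}
Assume~\eqref{H} and fix $\beta_0\in(0,\beta_c)$. There is a non-decreasing function $\xi\colon[\beta_0,\beta_c]\to[1,\infty]$ with $\xi(\beta)<\infty$ for $\beta<\beta_c$ and $\lim_{\beta\uparrow\beta_c}\xi(\beta)=\xi(\beta_c)=\infty$ such that, uniformly in $\beta\in[\beta_0,\beta_c]$ and $n,r\ge1$,
\begin{align}
\P_o(\scN_\beta\ge n)&\asymp n^{1-1/D}\Big(1\wedge\frac{\xi(\beta)^D}{n}\Big)^{1/\gamma-1/D},\label{eq:mainN}\\
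\P_o(\scD_\beta>r)&\asymp V^{D-1}\Big(1\wedge\frac{\xi(\beta)}{V}\Big)^{D-\gamma},\qquad\text{where }V=r^{\frac{d(\delta-1)}{\gamma\delta}}.\label{eq:mainD}
\end{align}
\end{theorem}

In particular, for each fixed $\beta<\beta_c$,
\[
\P_o(\scN_\beta\ge n)\asymp n^{1-1/\gamma}\qquad\text{and}\qquad\P_o(\scD_\beta>r)\asymp r^{-d\frac{\delta-1}{\delta}(\frac1\gamma-1)}.
\]
Under~\eqref{H}, this proves the conjectures on the soft Boolean model in~\cite[Section~2.6]{JLO}, including the absence of a logarithmic correction. For example, if $d=1$, $\delta=2$ and $\gamma=3/5$, the two tails are $n^{-2/3}$ and $r^{-1/3}$ below $\beta_c$, and $n^{-1/4}$ and $r^{-1/6}$ at $\beta_c$.

\subsection{Formal construction and notation}

We call $v_x=R_x^{d/\gamma}$ the \emph{rank} of a vertex. The vertices $\x=(x,v_x)$ form a Poisson process on $\R^d\times[1,\infty)$ with intensity $\d\x=\d x\,\nu(\d v)$, where $\nu(\d v)=v^{-2}\d v$. Thus vertices of rank above $V$ have density $1/V$. Given the vertices, edges are present independently with probability
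\[
1\wedge\big(\beta(v_x\vee v_y)^\gamma|x-y|^{-d}\big)^\delta .
\]
Deterministic vertices can be added and are connected by the same rule. Paths are always self-avoiding.

Let $K_V^U(a)$ be the component of an added vertex $(0,a)$ in the graph induced by it and the Poisson vertices in $B_U\times[1,V]$. We abbreviate
\[
K_V(a)=K_V^\infty(a)\qquad\text{and}\qquad K^U(a)=K_U^U(a).
\]
For $\phi\colon[1,\infty)\to[0,\infty)$ and a set $K$ of vertices, put $\phi(K)=\sum_{\x\in K}\phi(v_x)$, and write $|K|$ for the cardinality. Define
\[
S_V^U(a,b)=\int_{B_U}\P\big((0,a)\text{ and }(x,b)\text{ are joined by a path with interior vertices in }B_U\times[1,V]\big)\,\d x
\]
and $S_V=S_V^\infty$. Mecke's equation~\cite{LP} and reversal of paths give
\begin{equation}\label{eq:mecke}
\E\phi(K_V^U(a))=\phi(a)+\int_1^VS_V^U(a,b)\phi(b)\,\nu(\d b),\qquad S_V^U(a,b)\le S_V^{2^dU}(b,a).
\end{equation}
In particular, $S_V$ is symmetric. The function $S^U_V(a,b)$ is non-decreasing in $a,b,U,V$ and $\beta$.

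The central quantities are the expected sizes of the cluster of a hub, in a ball and in the whole space:
\[
m(V)=\E|K^V(V)|,\qquad M(V)=\E|K_V(V)|,\qquad \mu(V)=V^{-D}m(V),\qquad \hM(V)=V^{-D}M(V).
\]
By dominated convergence, $m$ is jointly continuous in $V$ and $\beta$. Let $\vartheta(V\mid b)$ be the probability that the component of $(0,b)$ in the full graph contains a vertex of rank above $V$, and put $\vartheta(V)=\int\vartheta(V\mid b)\,\nu(\d b)$. Let $Z(U)$ be the size of the largest component of the graph induced by the vertices of rank at most $U$ in a cube of volume $U$.

By~\eqref{H} we can fix $q$ and $\kappa$ such that
\begin{equation}\label{eq:q}
\frac{(\delta-1)(1-\gamma)}{\gamma}<q<\min\Big\{\frac1d,\ \delta-1\Big\},\qquad \kappa:=\frac{q\gamma\delta}{\delta-1}\in(D,\gamma\delta).
\end{equation}
We measure the presence of strong vertices in a cluster by
\[
h_V(v)=(1\wedge v/V)^\kappa,\qquad \hH(V)=\E h_V(K_V(V))\ge1 .
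\]

Apart from Mecke's equation we use three known results.
\begin{description}
\item[FKG.] Non-negative functionals that increase when vertices or edges are added are positively correlated. This follows from Harris' inequality for the edges given the vertices, combined with~\cite[Theorem~20.4]{LP}.
\item[BK.] Suppose that each of the events $E_1,\dots,E_k$ asks for a finite subgraph from some given family. The probability that they occur on subgraphs with no Poisson vertex in common is at most $\prod_i\P(E_i)$~\cite[Theorem~2.1]{HHLM}. Ranks and edges to added vertices are treated as marks of the Poisson vertices, and unbounded domains are reached by monotone limits. In our applications, an edge between two added vertices matters for at most one event.
\item[Unions of balls.] If the centres of finitely many balls in $\R^d$ move continuously so that no distance between them increases, then the volume of the union does not increase~\cite{Csi}.
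\end{description}

\subsection{Strategy of proof}

We show that $\mu$ is bounded away from zero and infinity at $\beta_c$, and that $m$ and $M$ are comparable.
\begin{description}
\item[Step (A).] If $\mu$ is large on one scale, hubs merge the clusters on all higher scales and the graph percolates (Section~\ref{sec:A}). Arguments of this type were developed for long-range percolation in~\cite{Ber,H22}.
\item[Step (B).] A lower bound on $\mu$ limits how much better a hub can be connected than a typical vertex. This yields a second-moment bound for clusters in a ball (Section~\ref{sec:B}). We split spanning trees as in Hutchcroft's universal tightness theorem~\cite{H21}, but the pieces must now be vertex-disjoint, and large stars have to be excluded.
\item[Step (C).] We pass from a ball to the whole space by an inequality of Simon--Lieb type, in the spirit of~\cite{DCT} and averaged over the radius as in~\cite{BB} (Section~\ref{sec:C}). A direct count of boundary edges would overestimate the effect of hubs near the boundary. We therefore let the boundary depend on the rank. The conclusion is an analogue of the correlation length condition of~\cite{H25}.
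\item[Step (D).] If $\hM$ is small and $\hH$ is bounded on one scale, this remains so on all higher scales and the graph does not percolate (Section~\ref{sec:D}). Paths are split at their strong vertices, as in~\cite{GLM,JLO}, but the connections between those vertices are now whole clusters of the lower scale.
\item[Step (E).] We define $\xi$ as the first scale on which $\mu$ is small. Steps~(C) and~(D) give $\xi(\beta_c)=\infty$, and a sprinkling argument gives $\xi<\infty$ below $\beta_c$ (Section~\ref{sec:E}).
\end{description}

\subsection{Further discussion}

For $d\ge2$, Assumption~\eqref{H} requires $\delta<d/(d-1)$, and we do not treat the remaining infinite-variance parameters. Apart from giving $D<1$, the condition $1/\gamma-1<1/(d(\delta-1))$ is used only to obtain $\kappa>D$ in~\eqref{eq:q}. The following heuristic suggests that it can be weakened. A vertex of rank $v$ should belong to a largest cluster on scale $V$ with probability of order $(v/V)^{1-D}$, and about $(V/v)^{1-1/d}$ such vertices lie along a surface. Connections through the surface are then carried by the highest ranks if $2D<1+1/d$, a condition implied by~\eqref{H}.

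\begin{conjecture}
Theorems~\ref{thm:crit} and~\ref{thm:cross} hold whenever $1/2<\gamma<D<(1+1/d)/2$.
\end{conjecture}

We also do not determine the rate at which $\xi(\beta)$ diverges, the behaviour just above $\beta_c$, or the critical exponents for $\gamma\le1/2$.

\section{Proofs}\label{sec:proofs}

Throughout, $\beta\in[\beta_0,2\beta_c]$ and $V\ge1$. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $d,\gamma,\delta$ and $\beta_0$, unless a subscript indicates more. We write $\omega_d$ for the volume of $B_1$ and often use $D+\gamma\delta=\delta$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:kneser}
For $\ell\ge1$ we have $S_V(\ell a,b)\le\ell^\gamma S_V(a,b)$. Consequently, for $a\ge V$,
\begin{equation}\label{eq:kneser}
\E\phi(K_V(a))\le\phi(a)+(a/V)^\gamma\big(\E\phi(K_V(V))-\phi(V)\big).
\end{equation}
\end{lemma}

\begin{proof}
Give each $\y\in K_V(b)$ an independent copy $W_y$ of the edge weight. Then $S_V(a,b)=S_V(b,a)$ is the expected volume of the union of the balls with centres $y$ and radii $W_y(\beta(a\vee v_y)^\gamma)^{1/d}$. Replacing $a$ by $\ell a$ multiplies each radius by at most $s=\ell^{\gamma/d}$. Multiplying all radii by $s$ amounts to contracting the centres by the factor $1/s$ and then dilating the whole union by $s$. The contraction does not increase the volume by~\cite{Csi}, and infinite unions follow by monotone convergence. The second claim follows from~\eqref{eq:mecke}.
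\end{proof}

\begin{lemma}\label{lem:split}\leavevmode
\begin{enumerate}[(a)]
\item For $\phi,\psi\ge0$,
\[
\Gamma_V(\phi,\psi):=\int_1^V\phi(a)\,\E\psi(K_V(a))\,\nu(\d a)\le\int_1^V\E\phi(K_b(b))\,\E\psi(K_b(b))\,\nu(\d b).
\]
\item For $1\le v\le V$,
\[
\vartheta(V)\le M(v)\int_v^\infty(b/v)^\gamma\,\vartheta(V\mid b)\,\nu(\d b).
\]
In particular, $\vartheta(V)\le CM(V)/V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), split a path at its vertex of largest rank $b$, which may be an endpoint. Both halves use ranks at most $b$. Apply Mecke's equation and BK, and translate the splitting vertex to the origin.

For~(b), split a path from $o$ to a vertex of rank above $V$ at its first vertex of rank $b>v$, which may be $o$. This bounds $\vartheta(V)$ by
\[
\int_v^\infty\Big(1+\int_1^vS_v(b,a)\,\nu(\d a)\Big)\vartheta(V\mid b)\,\nu(\d b).
\]
The bracket equals $\E|K_v(b)|$, which is at most $(b/v)^\gamma M(v)$ by~\eqref{eq:kneser}. For the last claim take $v=V$.
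\end{proof}

The next lemma relates $m$ to the clusters of typical vertices in both directions.

\begin{lemma}\label{lem:hub}\leavevmode
\begin{enumerate}[(a)]
\item Let $1\le U\le V$. Summing over the components $K$ of the graph induced on $B_U\times[1,V]$, we have
\[
m(V)\ge c\,\E\sum_K|K|\big(1\wedge|K|V^{\gamma\delta}U^{-\delta}\big).
\]
If $2^dU\le V$, then also
\[
m(V)\ge c\,U\int_1^V\E\big[1\wedge|K_V^U(b)|V^{\gamma\delta}U^{-\delta}\big]\,\nu(\d b).
\]
\item Let $E_V$ be the event that $o$ has rank at most $2^dV$ and that its component in $B_{2^dV}\times[1,2^dV]$ has at least $m(V)/2$ vertices, one of which has rank above $V$. Then
\[
\P_o(E_V)\ge c\,m(V)/V\qquad\text{and}\qquad\E Z(4^dV)\ge c\,m(V).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertex $(0,V)$ is adjacent to each vertex in $B_U$ independently with probability at least $cV^{\gamma\delta}U^{-\delta}\wedge1$. This gives the first inequality. For the second, use the first with $2^dU$ in place of $U$, write the sum as a sum over vertices, keep those in $B_U$, and apply Mecke's equation.

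(b) With probability $1-{\rm e}^{-\omega_d/2}$ there is a vertex $\z$ in $B_V\times(V,2V]$. Choose one without looking at lower ranks, and let $L$ be its component in the graph induced by $\z$ and $(z+B_V)\times[1,V]$. Given $\z$ we have $\E|L|\ge m(V)$, and hence $\E[|L|;|L|\ge m(V)/2]\ge m(V)/2$. The set $L$ lies in $B_{2^dV}$ and so in a cube of volume $4^dV$, which proves the second claim. It also lies in $y+B_{2^dV}$ for each $\y\in L$. So if $|L|\ge m(V)/2$, the translate of $E_V$ occurs at every vertex of $L$. Mecke's equation gives $\omega_d2^dV\,\P_o(E_V)\ge c\,m(V)$.
\end{proof}

\subsection{An upper bound for clusters in a box}\label{sec:A}

\begin{prop}\label{prop:apriori}
For $\beta\le\beta_c$ and $U,t\ge1$ we have $\P(Z(U)\ge tU^D)\le Ct^{-1/D}$ and $\mu(U)\le C$.
\end{prop}

\begin{proof}
\emph{Step 1: a criterion for percolation.} We find $t_0\geq1$ such that the graph percolates whenever $\beta\ge\beta_0$ and $\P(Z(U_0)\ge t_0U_0^D)>1/2$ for some $U_0\ge1$.

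Let $N_k=(n_0+k)^d$ for a large integer $n_0$. Put $U_{k+1}=N_kU_k$, $m_0=t_0U_0^D$ and $m_{k+1}=N_km_k/4$. If $N_0^{1-D}\ge8$, then $m_k\ge2^kt_0U_k^D$. Consider nested tilings by cubes of volumes $U_k$. A cube of level $0$ is \emph{good} if its vertices of rank at most $U_0$ induce a component of size at least $m_0$, and we call a largest one its \emph{core}. A cube of level $k+1$ is good if
\begin{itemize}
\item at least $N_k/4$ of its subcubes of level $k$ are good,
\item it contains a vertex of rank in $(U_k,U_{k+1}]$, and
\item the strongest such vertex has a neighbour in the core of each good subcube.
\end{itemize}
Its core consists of that vertex and those cores. It is connected and has at least $m_{k+1}$ vertices.

The state of a cube of level $k$ depends only on the graph induced by its vertices of rank at most $U_k$. The chosen vertex is adjacent to each of these with probability at least $cU_k^{-D}N_k^{-\delta}$. So if cubes of level $k$ are good with probability at least $1/2$, a cube of level $k+1$ fails to be good with probability at most
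\[
{\rm e}^{-N_k/8}+{\rm e}^{-(N_k-1)}+N_k\exp(-c\,2^kt_0N_k^{-\delta}).
\]
Choose first $n_0$ and then $t_0$ so large that these bounds sum to at most $1/4$. With probability at least $1/4$, all the nested cubes containing a given point are then good, and the union of their cores is infinite and connected.

The hypothesis of the criterion is an open condition on $\beta$. Hence
\begin{equation}\label{eq:fsc}
\P(Z(U)\ge t_0U^D)\le1/2\qquad\text{for all }U\ge1\text{ and }\beta\le\beta_c.
\end{equation}

\emph{Step 2: the tail.} Let $p=\P(Z(U)\ge tU^D)$, where we may assume that $t$ is large. Let $N\ge4$ be the largest $d$-th power of an integer with $N\le t^{1/D}$. Split a cube of volume $NU$ into $N$ subcubes. With probability $1-{\rm e}^{-3}$ it contains a vertex of rank in $(NU/4,NU]$. Such a vertex is adjacent to each vertex of rank at most $U$ in the cube with probability at least $c(NU)^{-D}\ge c/(tU^D)$. The number of subcubes in which it is attached to a component of size at least $tU^D$ therefore dominates a binomial variable with parameters $N$ and $cp$. If $Np$ exceeded a large constant, this number would be at least $t_0$ with probability at least $3/4$. Since $tU^D\ge(NU)^D$, this would contradict~\eqref{eq:fsc}. Hence $p\le C/N\le Ct^{-1/D}$.

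As $D<1$, it follows that $\E Z(U)\le CU^D$. Lemma~\ref{lem:hub}(b) now bounds $\mu$.
\end{proof}

\subsection{Hubs and typical vertices}\label{sec:B}

\begin{lemma}\label{lem:compare}
Let $\phi\geq0$ be non-decreasing, and let $\Phi(K)=\phi(K)$ or $\Phi(K)=1\wedge\phi(K)$. For $1\le v\le U$,
\[
\E\Phi(K^U(v))\le\frac{Cv}{m(v)}\int_1^{4^dU}\E\Phi(K^{4^dU}(b))\,\nu(\d b).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=B_{2^dU}\times[1,2U]$ and $Q=B_v\times(v,2v]$. The set $Q$ has measure $\omega_d/2$. For $\z\in Q$, let $K^*(\z)$ be the component of $\z$ in the graph induced by $\z$ and the Poisson vertices in $\Lambda\setminus Q$. Put $I=\int_Q\E\Phi(K^*(\z))\,\d\z$.

The component in $\Lambda$ of an added vertex $\z\in Q$ contains a copy of $K^U(v_z)$. It is covered by $K^*(\z)$ and the sets $K^*(\z')$, where $\z'$ ranges over the Poisson vertices in $Q$. Since $\Phi$ is monotone and subadditive, $\E\Phi(K^U(v))\le\E\Phi(K^*(\z))+I$. Integrating over $\z\in Q$ gives $\E\Phi(K^U(v))\le CI$.

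Next let $Y$ be the sum, over the Poisson vertices $\y\in B_{2^dv}\times[1,2U]$, of $\Phi$ applied to the component of $\y$ in $\Lambda$. By Mecke's equation,
\[
\E Y\le\omega_d2^dv\int_1^{4^dU}\E\Phi(K^{4^dU}(b))\,\nu(\d b).
\]
Suppose that $Q$ contains exactly one Poisson vertex $\z$, and let $L(\z)$ be its component in the graph induced by $\z$ and $(z+B_v)\times[1,v]$. Each vertex of $L(\z)$ contributes $\Phi(K^*(\z))$ to $Y$. Since $\E|L(\z)|\ge m(v)$, FKG yields
\[
\E Y\ge{\rm e}^{-\omega_d/2}\int_Q\E\big[|L(\z)|\,\Phi(K^*(\z))\big]\,\d\z\ge{\rm e}^{-\omega_d/2}\,m(v)\,I.\qedhere
\]
\end{proof}

For $\eps\in(0,1]$ and $\lambda,W\ge1$, consider the condition
\begin{equation}\label{eq:cond}
\mu(v)\ge\eps\quad\text{for all }v\in[1,W],\qquad\text{and}\qquad\mu(W)\le\lambda\eps .
\end{equation}
It is essential that the constants below depend on $\lambda$ but not on $\eps$. We write
\[
\Gamma^U(\phi,\psi)=\int_1^U\phi(a)\,\E\psi(K^U(a))\,\nu(\d a).
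\]

\begin{lemma}\label{lem:second}
Assume~\eqref{eq:cond} and $U=2^{-5d}W\ge1$. Then $\Gamma^U(1,1)\le C_\lambda\,\eps\,W^{2D-1}$.
\end{lemma}

\begin{proof}
Sums over $K$ refer to the components of the graph induced on $\Lambda=B_{2^dU}\times[1,2^dU]$. Mecke's equation gives $\omega_dU\,\Gamma^U(1,1)\le\E\sum_K|K|^2$. Let $T=\lceil\ell\lambda W^D\rceil$ for a large constant $\ell$. It suffices to show that $\E\sum_K|K|^2\le C_\lambda\eps T^2$.

By Lemma~\ref{lem:hub}(a), if $\ell$ is large enough,
\[
\E\sum_K|K|(1\wedge|K|/T)\le Cm(W)\le\eps T/2 .
\]
So the components with $|K|<T$ contribute at most $\eps T^2/2$, and a component with $|K|\ge T$ exists with probability at most $\eps/2$.

An added vertex of rank $v$ in $\Lambda$ has a component of size at least $T$ with probability at most $\pi(v):=\P(|K^{4^dU}(v)|\ge T)$. Markov's inequality gives $\pi(v)\le m(W)/T\le\eps/2$. Lemma~\ref{lem:compare} with $\Phi(K)=1\wedge|K|/T$ and the second part of Lemma~\ref{lem:hub}(a) give
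\[
\pi(v)\le\frac{Cv}{m(v)}\,\frac{m(W)}{U}\le C\lambda\,(v/U)^{1-D}.
\]
Fix an integer $j_0>1/(1-D)$. Using the second bound for $j_0$ factors and the first for the others, we obtain
\begin{equation}\label{eq:stars}
\int_\Lambda\pi(v_z)^j\,\d\z\le C_\lambda(\eps/2)^{j-j_0}\qquad\text{for }j\ge j_0 .
\end{equation}

Fix a rooted spanning tree in each component with $|K|\ge T$. Choose a vertex whose subtree has at least $T$ vertices while the subtrees of its children have fewer, and remove its subtree. Repeat this as long as at least $T$ vertices remain. The removed \emph{pieces} are connected and disjoint, and they cover at least half of the component. Let $N$ be the total number of pieces and $2TJ$ the size of the largest piece, with $J=0$ if $N=0$. Then
\[
\sum_{|K|\ge T}|K|^2\le(4TNJ)^2 .
\]
By BK, $\P(N\ge j)\le(\eps/2)^j$.

Suppose that a piece with top vertex $\z$ has more than $2jT$ vertices. From the subtrees of the children of $\z$ we can form $j$ disjoint groups, each with between $T$ and $2T$ vertices. Hence the event that the component of $\z$ has size at least $T$ occurs $j$ times disjointly. By Mecke's equation and BK, $\P(J>j)$ is at most the left-hand side of~\eqref{eq:stars}. Therefore
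\[
\E[N^2J^2]\le(j_0+1)^2\,\E N^2+\E N^4+\E[J^4;J>j_0+1]\le C_\lambda\eps.\qedhere
\]
\end{proof}

\subsection{From a ball to the whole space}\label{sec:C}

Fix $V\geq1$ and $A,\eta>0$ with $\eta\le4^{-d}A$. Put $U=AV$, $R=U^{1/d}$ and $h=h_V$. To a vertex of rank $v\le V$ we assign the distance
\[
\rho(v)=(\eta V)^{1/d}\,(v/V)^{\frac{\gamma\delta}{d(\delta-1)}}\le R/4 .
\]
It is chosen so that
\begin{equation}\label{eq:rho}
v^{\gamma\delta}\rho(v)^{d(1-\delta)}=\eta^{1-\delta}V^{1-D}\qquad\text{and}\qquad(\rho(v)/R)^{dq}=(\eta/A)^qh(v).
\end{equation}
Let $t$ be uniform on $[R/4,R/2]$ and independent of the graph, and let
\[
\Lambda_t=\{\x\colon v_x\le V,\ \sigma(\x)\le t\},\qquad\text{where }\sigma(\x)=|x|+\rho(v_x).
\]
This region contains $(0,a)$ for all $a\le V$. Let $\tau_t(a,\z)$ be the probability, given $t$, that there is a path from $(0,a)$ to an added vertex $\z$ with all vertices except $\z$ in $\Lambda_t$. For $g\colon[1,V]\to[0,\infty)$ we define the \emph{exit operator}
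\[
\Psi g(a)=\E\int_{\z\notin\Lambda_t,\ v_z\le V}\tau_t(a,\z)\,g(v_z)\,\d\z .
\]
Finally, for $\eps\in(0,1]$, put
\begin{equation}\label{eq:f}
f=h+\eps^{-1}V^{-D},\qquad F^U(a)=\E f(K_V^U(a)),\qquad\|g\|=V\int_1^Vfg\,\d\nu .
\end{equation}

\begin{lemma}\label{lem:exit}
For $a\le V$,
\begin{multline}\label{eq:exit}
\Psi g(a)\le C\Big(\frac\eta A\Big)^q\bigg[\eta^{1-\delta}V^{1-D}\,\E\sum_{\y\in K_V^U(a)}\int_1^V\big(h(v_y)+h(b)\big)g(b)\,\nu(\d b)\\
+\int_1^VS_V^U(a,b)h(b)g(b)\,\nu(\d b)\bigg].
\end{multline}
Consequently,
\begin{align}
\|\Psi g\|&\le C(\eta/A)^q\big[\eta^{1-\delta}\eps\|F^U\|+F^{2^dU}(V)\big]\,\|g\|,\label{eq:exit1}\\
\Psi g(V)&\le C(\eta/A)^q\,F^U(V)\,\big[\eta^{1-\delta}\eps\|g\|+\sup g\big].\label{eq:exit2}
\end{align}
\end{lemma}

\begin{proof}
Let $\y\z$ be the last edge of the path, so that $\sigma(\y)\le t<\sigma(\z)$, and let $w=v_y\vee v_z$.

First suppose that $|y-z|\le\rho(w)$. If $w=v_z$, then $|z|\le|y|+\rho(v_z)\le t+\rho(v_z)$. If $w=v_y$, then $|z|\le\sigma(\y)\le t$. In both cases $z\in B_U$ and $t<\sigma(\z)\le t+2\rho(v_z)$. For given $\z$, the latter has probability at most $8\rho(v_z)/R\le8(\rho(v_z)/R)^{dq}$, because $dq\le1$. Moreover, the path is one of those counted by $S_V^U(a,v_z)$, and their existence does not depend on $t$. By~\eqref{eq:rho} these paths contribute the second term in~\eqref{eq:exit}.

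Now suppose that $|y-z|>\rho(w)$. Then $\sigma(\z)-\sigma(\y)\le2|y-z|$, so $\sigma(\y)\le t<\sigma(\z)$ has probability at most $8(|y-z|/R)^{dq}$. We sum over $\y\in K_V^U(a)$ and integrate over the location of $\z$. Since $q<\delta-1$,
\[
\int_{|x|>\rho(w)}\Big(\frac{\beta w^\gamma}{|x|^d}\Big)^\delta\Big(\frac{|x|}R\Big)^{dq}\d x\le Cw^{\gamma\delta}\rho(w)^{d(1-\delta)}\Big(\frac{\rho(w)}R\Big)^{dq}=C\eta^{1-\delta}V^{1-D}\Big(\frac\eta A\Big)^qh(w).
\]
As $h(w)\le h(v_y)+h(v_z)$, this gives the first term.

For the consequences, note that $V^{-D}(h(v)+h(b))\le\eps f(v)f(b)$. So the first term in the bracket of~\eqref{eq:exit} is at most $\eta^{1-\delta}\eps F^U(a)\|g\|$. The second is at most $F^U(a)\sup g$, which proves~\eqref{eq:exit2}. For~\eqref{eq:exit1}, use $h\le f$ and the bound $\int_1^Vf(a)S_V^U(a,b)\,\nu(\d a)\le F^{2^dU}(b)\le F^{2^dU}(V)$, which follows from~\eqref{eq:mecke}.
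\end{proof}

\begin{prop}\label{prop:local}
For each $\lambda\ge1$ there are $A_\lambda,C_\lambda\geq1$ with the following property. If~\eqref{eq:cond} holds with $W=A_\lambda V$, then
\[
\hM(V)\le C_\lambda\eps\qquad\text{and}\qquad\hH(V)\le C_\lambda .
\]
\end{prop}

\begin{proof}
Let $U=AV$ and $W=2^{11d}U$, where $A\ge2$ is chosen below. Until that choice is made, the constants do not depend on $A$.

\emph{Step 1: estimates in the ball.} Since $\kappa>D$, we have $\int_1^\infty h(v)v^{1-D}\,\nu(\d v)\le CV^{-D}$. Let $\psi$ be non-decreasing and $1\le U'\le W/2^d$. Lemma~\ref{lem:compare} and~\eqref{eq:cond} give $\Gamma^{U'}(h,\psi)\le C\eps^{-1}V^{-D}\Gamma^{4^dU'}(1,\psi)$. Hence the first of the inequalities
\begin{equation}\label{eq:transfer}
\Gamma^{U'}(f,\psi)\le C\eps^{-1}V^{-D}\,\Gamma^{4^dU'}(1,\psi),\qquad
\Gamma^{U'}(\psi,f)\le C\eps^{-1}V^{-D}\,\Gamma^{16^dU'}(\psi,1)
\end{equation}
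holds, in fact for all $U'\le W$. The second follows from the first and from $\Gamma^{U'}(\phi,\psi)\le\Gamma^{2^dU'}(\psi,\phi)$, which is a consequence of~\eqref{eq:mecke}.

Applying the second inequality, then the first, and then Lemma~\ref{lem:second}, we get
\begin{equation}\label{eq:loc1}
\|F^U\|\le V\,\Gamma^U(f,f)\le C\eps^{-2}V^{1-2D}\,\Gamma^{64^dU}(1,1)\le C_\lambda\,\eps^{-1}A^{2D-1}.
\end{equation}
Now let $\psi$ be the indicator function of $(V,\infty)$. By monotonicity in the rank, we have $\Gamma^{2^dU}(\psi,f)\ge F^{2^dU}(V)/(2V)$ and $\Gamma^{32^dU}(\psi,1)\le m(W)/V$. So the second inequality in~\eqref{eq:transfer} gives
\begin{equation}\label{eq:loc2}
F^U(V)\le F^{2^dU}(V)\le C\eps^{-1}V^{-D}m(W)\le C_\lambda A^D.
\end{equation}

\emph{Step 2: contraction.} Take $\eta=A^{-(1-D)/(\delta-1)}$, so that $\eta^{1-\delta}=A^{1-D}$ and $(\eta/A)^q=A^{-\kappa}$. Inserting~\eqref{eq:loc1} and~\eqref{eq:loc2} into Lemma~\ref{lem:exit} gives
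\[
\|\Psi g\|\le C_\lambda A^{D-\kappa}\|g\|,\qquad\Psi g(V)\le C_\lambda A^{D-\kappa}\big(A^{1-D}\eps\|g\|+\sup g\big).
\]
Fix $A$, depending on $\lambda$, such that $C_\lambda A^{D-\kappa}\le1/2$ and $\eta\le4^{-d}A$. Put $A_\lambda=2^{11d}A$.

Let $g_n(a)$ be the expected sum of $f(v_x)$ over the vertices $\x\in K_V(a)$ within graph distance $n$ of $(0,a)$. This function is bounded and non-decreasing on $[1,V]$, and $g_0\le F^U$. A path from $(0,a)$ either stays in $\Lambda_t$ or has a first vertex outside $\Lambda_t$. Splitting it at that vertex, we obtain from Mecke's equation and BK that
\[
g_{n+1}\le F^U+\Psi g_n .
\]
By induction, $\|g_n\|\le2\|F^U\|\le C_\lambda/\eps$. It follows that $g_{n+1}(V)\le C_\lambda+g_n(V)/2$, and so $g_n(V)$ is bounded by a constant that depends only on $\lambda$. As $n\to\infty$, it converges to $\hH(V)+\eps^{-1}\hM(V)$.
\end{proof}

\subsection{A criterion for subcriticality}\label{sec:D}

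\begin{lemma}\label{lem:hubhub}
We have $S_V(V,V)\le CV\,\hH(V)\,\hM(V)^{1/\delta}$.
\end{lemma}

\begin{proof}
We may assume that $\hH=\hH(V)$ and $\hM=\hM(V)$ are finite. We use the exit operator with $\eta=\hM^{1/\delta}$ and $A=4^d\eta$. Endpoints $x\in B_U$ contribute at most $\omega_dU=C\eta V$ to $S_V(V,V)$. For $x\notin B_U$, a path from $(0,V)$ to $(x,V)$ has to leave $\Lambda_t$.

If it first does so with its last edge, that edge is longer than $R/2$. Such paths contribute at most
\[
M(V)\int_{|x|>R/2}(\beta V^\gamma|x|^{-d})^\delta\,\d x\le C\eta^{1-\delta}\hM V .
\]
By BK, the remaining paths contribute at most $\Psi g(V)$, where $g(b)=S_V(b,V)$. We have $\int_1^V g\,\d\nu\le M(V)$ and $\int_1^V hg\,\d\nu\le\hH$, and trivially $S_V^U\le\omega_dU$. So~\eqref{eq:exit} gives $\Psi g(V)\le CV\hH(\eta^{1-\delta}\hM+\eta)$. The claim follows since $\eta^{1-\delta}\hM=\eta$ and $\hH\ge1$.
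\end{proof}

\begin{prop}\label{prop:flow}
For each $H_0\ge1$ there is $\eps_1(H_0)>0$ with the following property. If $\hH(V_0)\le H_0$ and $\hM(V_0)\le\eps_1(H_0)$ for some $V_0\ge1$, then
\[
M(V)\le C(V/V_0)^\gamma M(V_0)\qquad\text{and}\qquad\hH(V)\le C_{H_0}\qquad\text{for all }V\ge V_0,
\]
and the graph does not percolate.
\end{prop}

\begin{proof}
Let $\theta_V=\nu((V,2V])\,S_V(2V,2V)$. Lemmas~\ref{lem:kneser} and~\ref{lem:hubhub} give $\theta_V\le C\hH(V)\hM(V)^{1/\delta}$. Split a path from $(0,2V)$ at all its vertices with rank in $(V,2V]$. For non-decreasing $\phi$, Mecke's equation and BK give
\[
\E\phi(K_{2V}(2V))\le\sum_{k\ge0}\theta_V^k\ \E\phi(K_V(2V)).
\]
We apply this and~\eqref{eq:kneser} with $\phi=1$ and with $\phi(v)=v^\kappa$. If $\theta_V<1$, we obtain
\begin{equation}\label{eq:double}
M(2V)\le\frac{2^\gamma M(V)}{1-\theta_V},\qquad\hH(2V)\le\frac{1+2^{\gamma-\kappa}\hH(V)}{1-\theta_V}.
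\end{equation}
Since $\gamma<D$, we can fix $\theta\in(0,1/2]$ with $s:=2^{\gamma-D}/(1-\theta)<1$. Whenever $\theta_V\le\theta$, we then have
\[
\hM(2V)\le s\hM(V)\qquad\text{and}\qquad\hH(2V)\le2+s\hH(V).
\]
Let $H_1=H_0\vee2/(1-s)$, and choose $\eps_1$ so that $CH_1\eps_1^{1/\delta}\le\theta$, with the constant $C$ from the bound on $\theta_V$. By induction, at $V=2^kV_0$ we have $\hH(V)\le H_1$, $\hM(V)\le s^k\eps_1$ and $\theta_V\le\theta s^{k/\delta}$. The last bound is summable, so~\eqref{eq:double} gives $M(2^kV_0)\le C2^{k\gamma}M(V_0)$. Intermediate values of $V$ are covered because $M(V)$ and $V^\kappa\hH(V)$ are non-decreasing.

Finally, as $M(V)<\infty$, an infinite component contains vertices of rank above $V$ almost surely. Lemma~\ref{lem:split}(b) gives $\P_o(\scN_\beta=\infty)\le\vartheta(V)\le CM(V)/V$, which tends to zero.
\end{proof}

\subsection{The crossover scale}\label{sec:E}

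Let $A_2$ and $C_2$ be the constants of Proposition~\ref{prop:local} for $\lambda=2$. Fix a positive $\eps_0<\min\{\eps_1(C_2)/C_2,\ A_2^{-D}\}$ and define
\[
\xi=\xi(\beta)=\inf\{W\ge1\colon\mu(W)\le\eps_0\},\qquad\bm(V)=V^D(1\wedge\xi/V)^{D-\gamma}.
\]
The function $\xi$ is non-decreasing in $\beta$, and $\xi\ge A_2$ because $m\ge1$.

\begin{prop}\label{prop:scaling}
We have $\lim_{\beta\uparrow\beta_c}\xi(\beta)=\xi(\beta_c)=\infty$. Uniformly in $\beta\in[\beta_0,\beta_c]$ and $V\ge1$,
\[
m(V)\asymp M(V)\asymp\bm(V),\qquad\vartheta(V)\asymp\bm(V)/V,\qquad\hH(V)\le C.
\]
\end{prop}

\begin{proof}
Suppose that $W=\xi(\beta)<\infty$. By continuity, $\mu(W)=\eps_0$. So~\eqref{eq:cond} holds with this $W$, with $\eps=\eps_0$ and $\lambda=2$, at $\beta$ and also at all slightly larger intensities. By Proposition~\ref{prop:local}, the hypothesis of Proposition~\ref{prop:flow} holds at these intensities with $V_0=W/A_2$. Hence $\beta<\beta_c$, and so $\xi(\beta_c)=\infty$. If $\xi(\beta)$ had a finite limit $W$ as $\beta\uparrow\beta_c$, continuity would give $\mu(W)=\eps_0$ at $\beta_c$, which we have just excluded.

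\emph{Upper bounds.} If $\xi<\infty$ and $V\ge\xi/A_2$, Proposition~\ref{prop:flow} gives $M(V)\le C\bm(V)$ and $\hH(V)\le C$. By Proposition~\ref{prop:apriori}, there is a constant $\lambda$ with $\mu\le\lambda\eps_0$ everywhere. So Proposition~\ref{prop:local} gives the same bounds for $V\le\xi/A_\lambda$. Values between $\xi/A_\lambda$ and $\xi/A_2$ are covered by monotonicity.

\emph{Lower bounds.} For $V\le\xi$ we have $m(V)\ge\eps_0V^D$ by definition, and monotonicity covers the range in which $V/\xi$ is bounded. If $V/\xi$ is large, put $U=V^\gamma\xi^{1-\gamma}$. Then $2^d\xi\le U\le2^{-d}V$ and $V^{\gamma\delta}U^{-\delta}=\xi^{-D}$. Both parts of Lemma~\ref{lem:hub} now give
\[
m(V)\ge cU\,\P_o(E_\xi)\ge cU\xi^{D-1}=c\,\bm(V).
\]
The bounds on $\vartheta$ follow from Lemma~\ref{lem:split}(b) and from $\vartheta(V)\ge\P_o(E_V)$.
\end{proof}

\begin{prop}\label{prop:sharp}
If $\beta\in[\beta_0,\beta_c)$, then $\xi(\beta)<\infty$.
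\end{prop}

\begin{proof}
Suppose that $\xi(\beta_1)=\infty$ for some $\beta_1\in[\beta_0,\beta_c)$. Then $m(V)\asymp M(V)\asymp V^D$ and $\vartheta(V)\asymp V^{D-1}$, uniformly in $\beta\in[\beta_1,\beta_c]$. We work at such an intensity.

\emph{Step 1: connection probabilities of hubs.} Apply Lemma~\ref{lem:compare} to the indicator that a set contains a vertex of rank above $V$, and let $U\to\infty$. This gives $\vartheta(V\mid b)\le Cb^{1-D}\vartheta(V)$ for all $b$. In the bound of Lemma~\ref{lem:split}(b), the ranks $b>\ell v$ therefore contribute at most $C\ell^{\gamma-D}\vartheta(V)$. This is at most $\vartheta(V)/2$ for a large constant $\ell$. The ranks $b\le\ell v$ contribute at most $Cv^{D-1}\vartheta(V\mid\ell v)$. We conclude that
\begin{equation}\label{eq:hublower}
\vartheta(V\mid b)\ge c\,b^{1-D}\vartheta(V)\qquad\text{for }\ell\le b\le V .
\end{equation}

\emph{Step 2: adding one vertex.} Let $\ell'\ge\ell$ be a constant and
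\[
Q=\{(z,b)\colon\ell'\le b\le V,\ z\in B_{b/\ell'}\}.
\]
Add a vertex $\z=(z,b)\in Q$ to the graph and put $u=b/\ell'$. On $E_u$, the component of $o$ contains at least $cu^D$ vertices in $B_{2^du}$, each adjacent to $\z$ with probability at least $cu^{-D}$. So $o$ is connected to $\z$ with probability at least $cu^{D-1}$. By FKG and~\eqref{eq:hublower}, $o$ is now connected to a vertex of rank above $V$ with probability at least
\[
c\,u^{D-1}b^{1-D}\vartheta(V)=c(\ell')^{1-D}\vartheta(V).
\]
Here $c$ does not depend on $\ell'$, and we fix $\ell'$ so that this is at least $2\vartheta(V)$.

\emph{Step 3: sprinkling.} The set $Q$ has measure $(\omega_d/\ell')\log(V/\ell')$. Let $s$ be the reciprocal of this measure. By rescaling space, the model with parameter $(1+s)\beta$ has the same value of $\vartheta(V)$ as the model with parameter $\beta$ and vertex intensity multiplied by $1+s$. The additional Poisson process has exactly one point in $Q$ with probability ${\rm e}^{-1}$. Indicating the parameter by a subscript, we obtain from Step~2 that
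\[
\vartheta_{(1+s)\beta}(V)\ge(1+{\rm e}^{-1})\,\vartheta_\beta(V).
\]
Since $s\to0$ as $V\to\infty$, this can be iterated arbitrarily often between $\beta_1$ and $\beta_c$. That contradicts $\vartheta_{\beta_c}(V)\le C\vartheta_{\beta_1}(V)$.
\end{proof}

\subsection{Proof of the main results}

Let $\beta\in[\beta_0,\beta_c]$ and $h=h_V$, and use the notation~\eqref{eq:f} with $\eps=1$. For $b\le V$, Proposition~\ref{prop:scaling} gives
\[
M(b)\le C(b/V)^\gamma\,\bm(V),\qquad\E h(K_b(b))\le C(b/V)^\kappa,\qquad\E f(K_b(b))\le C(b/V)^D .
\]
All three exponents exceed $1/2$. Hence Lemma~\ref{lem:split}(a) yields
\begin{equation}\label{eq:gammas}
\Gamma_V(1,1)\le C\,\bm(V)^2/V,\qquad\Gamma_V(1,h)\le C\,\bm(V)/V,\qquad\|F^\infty\|=V\,\Gamma_V(f,f)\le C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
The properties of $\xi$ are contained in Propositions~\ref{prop:scaling} and~\ref{prop:sharp}.

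\emph{The number of points.} Given $n\ge1$, choose $V$ with $\bm(V)=n$. The right-hand side of~\eqref{eq:mainN} then equals $n/V$. Markov's inequality and~\eqref{eq:gammas} give
\[
\P_o(\scN_\beta\ge n)\le\vartheta(V)+\Gamma_V(1,1)/n\le Cn/V .
\]
For a large constant $\ell$ we have $m(\ell V)\ge c\,\ell^\gamma n\ge2n$. So Lemma~\ref{lem:hub}(b) gives
\[
\P_o(\scN_\beta\ge n)\ge\P_o(E_{\ell V})\ge cn/V .
\]

\emph{The diameter, lower bound.} Let $V$ be as in~\eqref{eq:mainD}, so that
\[
V^{\gamma\delta}r^{d(1-\delta)}=1\qquad\text{and}\qquad r^d/V=V^{(1-D)/(\delta-1)}\ge1 .
\]
The right-hand side of~\eqref{eq:mainD} equals $\bm(V)/V$. On $E_V$, the origin is connected to a vertex of rank above $V$ within distance $2r$. Given the graph in $B_{2^dV}$, the number of neighbours of this vertex at distance more than $2r$ from the origin is Poisson with mean at least $cV^{\gamma\delta}r^{d(1-\delta)}=c$. Hence $\P_o(\scD_\beta>r)\ge c\,\bm(V)/V$.

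\emph{The diameter, upper bound.} We may assume that $r$ is large. Since $\vartheta(V)\le C\bm(V)/V$, it suffices to consider paths from $o$ on which all ranks are at most $V$. Fix an integer $k\ge(\delta-1)/(q(1-D))$.

We first bound the probability that such a path uses an edge longer than $r/(2k)$. For $v\le V$ we have $v^{\gamma\delta}\le V^{\gamma\delta}h(v)$ and $h(v)\le(v/V)^D$, so that $\int_1^Vh\,\d\nu\le CV^{-D}$. Summing over the endpoints of the long edge, we get the bound
\[
Cr^{d(1-\delta)}V^{\gamma\delta}\Big(\Gamma_V(1,h)+\Gamma_V(1,1)\int_1^Vh\,\d\nu\Big)\le C\,\bm(V)/V,
\]
where we used~\eqref{eq:gammas} and $\bm(V)\le V^D$.

For the remaining paths we use the exit operator with $\eta=1$ and $R=r/(2k)$, so that $A=(2k)^{-d}V^{(1-D)/(\delta-1)}$. Follow a path until it leaves $\Lambda_t$, translate an independent copy of this region to the exit vertex, and continue in the same way. Each stage covers a distance of at most $r/k$, so a path to distance more than $r$ makes at least $k$ exits. By Mecke's equation and BK, such a path exists with probability at most
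\[
\int_1^V\Psi^k1\,\d\nu\le V^{D-1}\|\Psi^k1\| .
\]
We have $\|1\|\le CV^{1-D}$. Moreover, $F^\infty(V)=\hH(V)+\hM(V)\le C$, so~\eqref{eq:exit1} and~\eqref{eq:gammas} give $\|\Psi g\|\le CA^{-q}\|g\|$. The probability is thus at most $CA^{-qk}\le C/V$, by the choice of $k$. As $\bm(V)\ge1$, this proves~\eqref{eq:mainD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take $\beta_0=\beta_c/2$ and $\beta=\beta_c$. Parts~(i) and~(ii) are Theorem~\ref{thm:cross} with $\xi=\infty$.

If $\scL_{\beta_c}(V)\ge n$, then $B_V$ contains at least $n$ vertices whose components have size at least $n$. So Markov's inequality and~(i) give
\[
\P(\scL_{\beta_c}(V)\ge n)\le\omega_dVn^{-1}\P_o(\scN_{\beta_c}\ge n)\le CVn^{-1/D},
\]
which is the first bound in~(iii).

For the second bound, Lemma~\ref{lem:hub}(b) and Proposition~\ref{prop:scaling} give $\E Z(U)\ge cU^D$ for $U\ge4^d$. By Proposition~\ref{prop:apriori}, the variables $Z(U)/U^D$ are uniformly integrable. Hence there is $c_1>0$ such that $\P(Z(U)\ge c_1U^D)\ge c_1$ for all $U\ge4^d$. Take $U=4^d\vee V(c_1t)^{-1/D}$, so that $c_1U^D\ge V^D/t$. Since $t\le V^D$, the ball $B_V$ contains at least $\lfloor ct^{1/D}\rfloor$ disjoint cubes of volume $U$. The graphs in these cubes are independent, and therefore
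\[
\P\big(\scL_{\beta_c}(V)<V^D/t\big)\le(1-c_1)^{\lfloor ct^{1/D}\rfloor}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{AB} M.~Aizenman and D.~J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987).
\bibitem{BB} J.~B\"aumler and N.~Berger. Isoperimetric lower bounds for critical exponents for long-range percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).
\bibitem{Ber} N.~Berger. Transience, recurrence and critical behavior for long-range percolation. \emph{Comm. Math. Phys.} 226 (2002).
\bibitem{CD} A.~Caicedo and M.~Dickson. Critical exponents for marked random connection models. arXiv:2305.07398.
\bibitem{CK} A.~Caicedo and L.~Kolesnikov. Sharpness of the percolation phase transition for weighted random connection models. arXiv:2512.21742.
\bibitem{CL} M.~Chebunin and G.~Last. On strong sharp phase transition in the random connection model. arXiv:2512.00213.
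\bibitem{Csi} B.~Csik\'os. On the volume of the union of balls. \emph{Discrete Comput. Geom.} 20 (1998).
\bibitem{DT} B.~Dembin and V.~Tassion. Almost sharp sharpness for Poisson Boolean percolation. arXiv:2209.00999.
\bibitem{DHL} S.~Dhara, R.~van der Hofstad and J.~S.~H.~van Leeuwaarden. Critical percolation on scale-free random graphs: new universality class for the configuration model. \emph{Comm. Math. Phys.} 382 (2021).
\bibitem{DCRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set. \emph{Ann. H. Lebesgue} 3 (2020).
\bibitem{DCT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343 (2016).
\bibitem{Gou} J.-B.~Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008).
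\bibitem{GGM} P.~Gracar, A.~Grauer and P.~M\"orters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. \emph{Comm. Math. Phys.} 395 (2022).
\bibitem{GLMo} P.~Gracar, L.~L\"uchtrath and C.~M\"onch. Finiteness of the percolation threshold for inhomogeneous long-range models in one dimension. \emph{Electron. J. Probab.} (2025).
\bibitem{GLM} P.~Gracar, L.~L\"uchtrath and P.~M\"orters. Percolation phase transition in weight-dependent random connection models. \emph{Adv. Appl. Probab.} 53 (2021).
\bibitem{HHLM} M.~Heydenreich, R.~van der Hofstad, G.~Last and K.~Matzke. Lace expansion and mean-field behavior for the random connection model. arXiv:1908.11356.
\bibitem{H21} T.~Hutchcroft. Power-law bounds for critical long-range percolation below the upper-critical dimension. \emph{Probab. Theory Related Fields} 181 (2021).
\bibitem{H22} T.~Hutchcroft. Sharp hierarchical upper bounds on the critical two-point function for long-range percolation on $\mathbb Z^d$. \emph{J. Math. Phys.} 63 (2022).
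\bibitem{H25} T.~Hutchcroft. Critical long-range percolation II: Low effective dimension. arXiv:2508.18808.
\bibitem{JJL} E.~Jacob, B.~Jahnel and L.~L\"uchtrath. Subcritical annulus crossing in spatial random graphs. arXiv:2411.10333.
\bibitem{JLO} B.~Jahnel, L.~L\"uchtrath and M.~Ortgiese. Cluster sizes in subcritical soft Boolean models. arXiv preprint (2024), version of June 15, 2026.
\bibitem{JKM} J.~Jorritsma, J.~Komj\'athy and D.~Mitsche. Cluster-size decay in supercritical kernel-based spatial random graphs. arXiv:2303.00724.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Moe} C.~M\"onch. Inhomogeneous long-range percolation in the weak decay regime. arXiv:2303.02027.
\bibitem{MS} P.~M\"orters and L.~Sch\"atze. Critical percolation on preferential attachment graphs with infinite variance. arXiv:2606.27844.
\end{thebibliography}

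\end{document}
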